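\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}

\title{A Short Proof of Poisson Approximation\\ for Two Scan Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fang and Siegmund used Stein's method to bound the relative error of the
Poisson approximation for two scan statistics in exponential families. We give
a short proof of both bounds, based on a one-step recursion for the probability
of no exceedance. The proof also removes the logarithmic factors from the bound
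for a fixed window size, and the auxiliary function from the bound for a
varying window size.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 60F05, 62E20; secondary 60G50.

\noindent\emph{Keywords.} Scan statistics, Poisson approximation, relative
error, exponential family, Spitzer's identity.

\section{Introduction}

Let $X_1,\dots,X_n$ be independent observations, and put $S_0=0$ and
$S_k=X_1+\dots+X_k$. A block of consecutive observations with an elevated mean
can be detected by scanning the increments of $S_k$. When the length $t$ of the
block is specified in advance, this leads to the statistic
\begin{equation}\label{fixed}
M_{n;t}=\max_{0\le i\le n-t}(S_{i+t}-S_i).
\end{equation}
When the length is free and the $X_k$ are log likelihood ratios, it leads to
\begin{equation}\label{varying}
R_n=\max_{0\le i\le j\le n}(S_j-S_i).
\end{equation}

For identically distributed observations, the tail probabilities of both
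statistics are approximately of the form $1-e^{-\lambda}$. Asymptotic results
for \eqref{fixed} can be found in \citet{KT75}, \citet{No98}, \citet{Ko02} and
\citet{PK03}, and error bounds for Bernoulli variables in \citet{AGW90},
\citet{No98} and \citet{Ha07}. For \eqref{varying}, see \citet{Ig72} and
\citet{Si88}. \citet{FS16} bounded the relative error for both statistics in a
general exponential family, and we know of no other proof of their bounds. They
count declumped exceedances and apply Stein's method. For \eqref{fixed}, their
estimates rest on the large deviation theorems of \citet{Pe65}, the conditional
limit theorem of \citet{DF88}, two bounds of \citet{KT75}, the FKG inequality
and the theory of ladder variables. For \eqref{varying}, they use a second
declumping scheme and a detailed analysis of the overshoot.

In this paper we prove both theorems, in a sharper form, by one elementary
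method. Two changes shorten the argument. First, we do not count exceedances.
We show that the probability $q_k$ of no exceedance in $k$ steps satisfies
$q_{k+1}\approx(1-\rho)q_k$, and iterate. Second, we never condition on the
value of a window sum. We condition instead on the observations that enter and
leave the window, after which the window sum has a nearly flat density under
the tilted law. The only outside tools are Fourier inversion, Spitzer's
identity and Wald's identities.

Several ingredients are borrowed. Recursions for $q_k$ are an established
device; see \citet{Ja84}, the method of recurrent inequalities in
\citet[Chapter~1]{No11}, and \citet{Ha07} and \citet{Am12} for $1$-dependent
sequences. Measuring the rate of clumps by an exceedance followed by a run of
non-exceedances is the approach of \citet{OB87}. Such an event, exponential
tilting and the random walk $D_k$ of Section~2.1 all appear in \citet{FS16}.
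Evaluating the limiting constant by fluctuation theory is also standard; see
\citet{Si88}, \citet{Ko02} and \citet{KW14}.

Section 2 states the theorems and compares them with those of \citet{FS16}.
Section 3 gives the proofs, and Section 4 comments on the rate and the method.

\section{Main results}

Throughout, the $X_i$ are independent with a common non-degenerate distribution
$F$ of mean $\mu_0$. We assume that $\Psi(\theta)=\log\E e^{\theta X_1}$ is
finite on an open interval $\Theta$ containing $0$, and define
\[
dF_\theta(x)=e^{\theta x-\Psi(\theta)}\,dF(x),\qquad \theta\in\Theta .
\]
The law $F_\theta$ has mean $\Psi'(\theta)$, variance $\Psi''(\theta)>0$ and
characteristic function $\varphi_\theta$. We write $\P_\theta$ and $\E_\theta$
when the $X_i$ have law $F_\theta$. Each theorem has a continuous Case~1 and an
integer-valued Case~2, and for $\theta>0$ we put
\[
\kappa(\theta)=1/\theta\quad\text{in Case 1},\qquad
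\kappa(\theta)=1/(1-e^{-\theta})\quad\text{in Case 2}.
\]

\subsection{Scan statistics with fixed window size}

Fix $a>\mu_0$ such that $\Psi'(\theta_a)=a$ for some $\theta_a\in\Theta$, and
let $\sigma_a^2=\Psi''(\theta_a)$. Let $D_k=\sum_{i=1}^k(X_i^a-X_i)$, where the
$X_i^a$ have law $F_{\theta_a}$ and all the variables are independent. Assume
one of the following.
\begin{description}
\item[Case 1:] $|\varphi_{\theta_a}|^\nu$ is integrable for some positive
integer $\nu$. Put $b=at$.
\item[Case 2:] $X_1$ is integer-valued and is not concentrated on one residue
class modulo any integer $d>1$. Put $b=\lceil at\rceil$.
\end{description}

\begin{theorem}\label{t1}
Let $1\le t\le n$, $N=n-t+1$ and
\[
\lambda=N\,\frac{\kappa(\theta_a)\,e^{t\Psi(\theta_a)-\theta_a b}}
{\sigma_a(2\pi t)^{1/2}}
\exp\Big\{-\sum_{k=1}^\infty\frac1k\,\E e^{-\theta_aD_k^+}\Big\}.
\]
There is a constant $C$, depending only on $F$ and $a$, such that
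\begin{equation}\label{t1-1}
\big|\P(M_{n;t}\ge at)-(1-e^{-\lambda})\big|
\le C\Big(\frac1t+\frac1N\Big)(\lambda\wedge1).
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.1 of \citet{FS16} has the same $\lambda$, with
\[
\frac{(\log t)^2}{t}+\frac{\log t\wedge\log(n-t)}{n-t}
\]
in place of $1/t+1/N$. It therefore follows from \eqref{t1-1}. (If $t=1$ or
$n-t=1$, their logarithms must be read as at least $1$; compare Section~4.)
In Case~1 they assume integrability uniformly over an interval of values of
$\theta$, whereas we need it only at $\theta_a$.
\end{remark}

\subsection{Scan statistics with varying window size}

Now suppose that $\mu_0<0$ and that $\Psi(\theta_1)=0$ for some positive
$\theta_1\in\Theta$. Then $\mu_1=\Psi'(\theta_1)$ is positive. Let $b>0$, and
assume one of the following.
\begin{description}
\item[Case 1:] $|\varphi_{\theta_1}|$ is integrable.
\item[Case 2:] $X_1$ is integer-valued and is not concentrated on the multiples
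of any $d>1$, and $b$ is an integer.
\end{description}

\begin{theorem}\label{t2}
Let $n>b/\mu_1$ and
\[
\lambda=\Big(n-\frac b{\mu_1}\Big)\frac{\kappa(\theta_1)\,e^{-\theta_1b}}{\mu_1}
\exp\Big\{-2\sum_{k=1}^\infty\frac1k\,\E_{\theta_1}e^{-\theta_1S_k^+}\Big\}.
\]
There are positive constants $c$ and $C$, depending only on $F$, such that
\begin{equation}\label{t2-1}
\big|\P(R_n\ge b)-(1-e^{-\lambda})\big|
\le C\Big\{(\lambda\wedge1)\,e^{-cb}+\lambda\,\frac{1+b^{1/2}}{n-b/\mu_1}\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
Theorem 2.2 of \citet{FS16} has the same $\lambda$ and the bound
\[
C\lambda\Big\{\Big(1+\frac{b/h^2}{n-b/\mu_1}\Big)e^{-ch^2}
+\frac{b^{1/2}h}{n-b/\mu_1}\Big\},
\]
where $h=h(b)\to\infty$, $h=O(b^{1/2})$ and $n-b/\mu_1>b^{1/2}h$. This follows
from \eqref{t2-1} whenever $0<h\le Kb^{1/2}$, with constants that depend on $K$,
as they do in their proof. Indeed, $e^{-cb}\le e^{-ch^2/K^2}$. If $h\ge1$, then
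$1+b^{1/2}\le(K+1)b^{1/2}h$. If $h<1$, then $b/h^2\ge K^{-2}\vee b$ and
$e^{-ch^2}\ge e^{-c}$.
\end{remark}

\section{Proofs}

We begin with two lemmas that serve both theorems. The first takes the place of
Stein's method. For a stationary sequence of events $A_0,A_1,\dots$, let
\[
q_k=\P(A_1^c\cap\dots\cap A_k^c),\qquad
g_k=\P(A_0\cap A_1^c\cap\dots\cap A_k^c),
\]
with $q_0=1$ and $g_0=\P(A_0)$.

\begin{lemma}\label{l-rec}
Let $0<\rho\le1$, $0<r<1$ and $K,\varepsilon\ge0$. If
$|g_k-\rho q_k|\le K\rho(\varepsilon+r^k)$ for all $k\ge0$, then for all $N\ge1$,
\[
|q_N-e^{-N\rho}|\le 2K\varepsilon\,(N\rho\wedge1)+\Big(1+\frac K{1-r}\Big)\rho .
\]
\end{lemma}

\begin{proof}
Stationarity gives $q_{k+1}=q_k-g_k$. Since $|1-e^{-\rho}-\rho|\le\rho^2/2$,
\[
|q_{k+1}-e^{-\rho}q_k|\le\rho\,(K\varepsilon+\rho/2+Kr^k).
\]
Multiply by $e^{-(N-1-k)\rho}$ and sum over $0\le k<N$. The claim follows,
because $\rho\sum_{0\le j<N}e^{-j\rho}\le2(1-e^{-N\rho})\le2(N\rho\wedge1)$.
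\end{proof}

The second lemma identifies the series in $\lambda$. Let $D_k$, with $D_0=0$,
be any non-degenerate random walk such that $\E e^{-\theta D_1}=1$ for some
$\theta>0$. By Jensen's inequality, $r:=\E e^{-\theta D_1/2}<1$. Put
$L_0=\infty$ and
\[
L_k=\inf_{1\le i\le k}D_i,\qquad Y_k=1-e^{-\theta L_k^+},\qquad
\gamma_k=\E Y_k\qquad(0\le k\le\infty).
\]

\begin{lemma}\label{l-spitzer}
We have $0\le\gamma_k-\gamma_\infty\le r^k/(1-r)$ and
\[
\gamma_\infty=\gamma:=\exp\Big\{-\sum_{k=1}^\infty\frac1k\,
\E e^{-\theta D_k^+}\Big\}\in(0,1).
\]
\end{lemma}

\begin{proof}
The inequalities $0\le Y_{k-1}-Y_k\le e^{-\theta D_k^+}\le e^{-\theta D_k/2}$
give the first claim and the convergence of the series.

Let $m_k=\E\max_{0\le i\le k}e^{-\theta D_i}$, so that $m_0=\gamma_0=1$. For
$k\ge1$,
\[
Y_k=\max_{0\le i\le k}e^{-\theta D_i}-\max_{1\le i\le k}e^{-\theta D_i}.
\]
Factoring $e^{-\theta D_1}$ out of the last term shows that
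$\gamma_k=m_k-m_{k-1}$. The identity of \citet{Sp56} states that, for any
random walk $V_k$ with $V_0=0$, real $u$ and $0<z<1$,
\[
\sum_{k=0}^\infty z^k\,\E e^{iu\max_{0\le j\le k}V_j}
=\exp\Big\{\sum_{k=1}^\infty\frac{z^k}k\,\E e^{iuV_k^+}\Big\}.
\]
The coefficient of each power of $z$ is an identity between finite positive
measures, so $iu$ may be replaced by $\theta$. Take $V_k=-D_k$, and note that
$\E\max(1,e^{-\theta D_k})=2-\E e^{-\theta D_k^+}$. We obtain
\[
(1-z)\sum_{k=0}^\infty z^k\gamma_k=(1-z)^2\sum_{k=0}^\infty z^km_k
=\exp\Big\{-\sum_{k=1}^\infty\frac{z^k}k\,\E e^{-\theta D_k^+}\Big\}.
\]
Now let $z\uparrow1$.
\end{proof}

The two cases are treated together. In Case~1, let $\Lambda$ be Lebesgue
measure and $J=\mathbb R$. In Case~2, let $\Lambda$ be counting measure on the
integers and $J=[-\pi,\pi]$. Densities are taken with respect to $\Lambda$, and
their arguments are integers in Case~2. With $\kappa=\kappa(\theta)$, and with
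an integer-valued walk in Case~2, we have
\begin{equation}\label{kappa}
\E\int_{[0,L_k)}e^{-\theta x}\,\Lambda(dx)=\kappa\gamma_k,\qquad 0\le k\le\infty .
\end{equation}
Below, $c$ and $C$ are positive constants that may change from line to line.
They, and the constants implied by $O(\cdot)$, depend only on $F$ and, in
Section~3.1, on $a$. In each subsection the theorem is proved first and the
supporting lemmas follow.

\subsection{Proof of Theorem \ref{t1}}

Write $\theta=\theta_a$ and $\sigma=\sigma_a$. The walk $D_k$ of Section~2.1
satisfies $\E e^{-\theta D_1}=e^{-\Psi(\theta)}e^{\Psi(\theta)}=1$, so
Lemma~\ref{l-spitzer} applies to it. Extend the observations to an infinite
i.i.d.\ sequence, and put
\[
T_i=S_{i+t}-S_i,\qquad A_i=\{T_i\ge b\},\qquad
\beta=\frac{e^{t\Psi(\theta)-\theta b}}{\sigma(2\pi t)^{1/2}},\qquad
\rho=\kappa\gamma\beta .
\]
Then $\P(M_{n;t}\ge at)=1-q_N$ and $\lambda=N\rho$. Strict convexity gives
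$a\theta-\Psi(\theta)>0$, and hence $\rho\le Ce^{-ct}$.

\begin{proof}[Proof of Theorem \ref{t1}]
If $t$ is bounded, Markov's inequality gives
$1-q_N\le Ne^{t\Psi(\theta)-\theta b}\le C\lambda$. Both terms on the left of
\eqref{t1-1} are then at most $C(\lambda\wedge1)$, which suffices. So let $t$
be large; in particular $\rho\le1$. By Lemma~\ref{l-g} below and
Lemma~\ref{l-spitzer},
\begin{equation}\label{short}
|g_k-\rho|\le C\rho\,(t^{-1}+r^k),\qquad 0\le k\le t .
\end{equation}
To pass to all $k$, we show that
\begin{equation}\label{long}
|g_k-g_{k\wedge t}\,q_k|\le2tg_0^2,\qquad k\ge0 .
\end{equation}
For $k\le t$ this holds because $g_k\le g_0$ and $1-q_k\le tg_0$. For $k>t$,
let $G$ be the event that no $A_i$ with $2t\le i\le k$ occurs. It is
independent of $A_0\cap A_1^c\cap\dots\cap A_t^c$, so
\[
0\le g_t\,\P(G)-g_k\le\sum_{t<i<2t}\P(A_0\cap A_i)\le tg_0^2 .
\]
Together with $0\le\P(G)-q_k\le2tg_0$, this proves \eqref{long}.

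Since $g_0\le C\rho$ by \eqref{short}, the two estimates give, for all $k\ge0$,
\[
|g_k-\rho q_k|\le C\rho\,(t\rho+t^{-1}+r^{k\wedge t})\le C\rho\,(t^{-1}+r^k).
\]
Lemma~\ref{l-rec} now yields
$|q_N-e^{-\lambda}|\le C\{(\lambda\wedge1)/t+\rho\}$. Finally,
$\rho=\lambda/N$ and $\rho\le C/t$, so
$\rho\le C(\lambda\wedge1)(1/t+1/N)$.
\end{proof}

It remains to compute $g_k$ for $k\le t$.

\begin{lemma}\label{l-g}
For large $t$ and $0\le k\le t$, we have $|g_k/\beta-\kappa\gamma_k|\le C/t$.
\end{lemma}

\begin{proof}
Let $\Q$ be the measure under which the $X_i$ are independent, with law
$F_\theta$ for $i\le t$ and law $F$ for $i>t$. Under $\Q$ the differences
\[
T_0-T_j=\sum_{i=1}^j(X_i-X_{t+i}),\qquad 0\le j\le t,
\]
form a copy of the walk $D_j$, and we identify the two. With $Z=T_0-b$, the
event defining $g_k$ is $\{0\le Z<L_k\}$. Since
$d\P/d\Q=e^{t\Psi(\theta)-\theta T_0}$,
\[
g_k/\beta=\sigma(2\pi t)^{1/2}\,\E_\Q\big[e^{-\theta Z};\,0\le Z<L_k\big].
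\]
The interval $[0,L_k)$ is obtained from $B_0=[0,\infty)$ by removing the
disjoint intervals $B_j=B_0\cap[L_j,L_{j-1})$, $1\le j\le k$. Hence, by
\eqref{kappa}, $g_k/\beta-\kappa\gamma_k=\Delta_0-\Delta_1-\dots-\Delta_k$, where
\[
\Delta_j=\sigma(2\pi t)^{1/2}\,\E_\Q\big[e^{-\theta Z};\,Z\in B_j\big]
-\E_\Q\int_{B_j}e^{-\theta x}\,\Lambda(dx).
\]
We show that $\sum_{j=0}^t|\Delta_j|\le C/t$. Every $x\in B_j$ satisfies
$x\ge D_j^+$, so
\begin{equation}\label{weight}
e^{-\theta x}\le e^{-\theta x/2}\,\xi_j\quad\text{on }B_j,\qquad
\text{where }\xi_j=e^{-\theta D_j/4}\text{ and }\E_\Q\xi_j^2=r^j .
\end{equation}
In particular $|\Delta_j|\le Ct^{1/2}r^{j/2}$, and the terms with $j>t/2$
contribute $O(1/t)$.

For $j\le t/2$, condition on $X_i$ and $X_{t+i}$ for $1\le i\le j$. This fixes
$B_j$, $\xi_j$ and $S_j$. The conditional density of $Z$ at $x$ is
$f_{t-j}(b+x-S_j)$, where $f_s$ is the density of $S_s$ under $\P_\theta$.
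By Lemma~\ref{l-llt} below, with $0\le b-at<1$ and
$\{t/(t-j)\}^{1/2}=1+O(j/t)$,
\[
\big|\sigma(2\pi t)^{1/2}f_{t-j}(b+x-S_j)-1\big|
\le\frac Ct\big\{1+j+x^2+(S_j-aj)^2\big\}.
\]
Multiply by $e^{-\theta x}$, integrate over $B_j$ and use \eqref{weight}. The
Cauchy--Schwarz inequality and $\E_\Q(S_j-aj)^4\le Cj^2$ give
\[
|\Delta_j|\le\frac Ct\,\E_\Q\big[\xi_j\{1+j+(S_j-aj)^2\}\big]
\le\frac Ct\,(1+j)\,r^{j/2}.
\]
The sum of these bounds over $j$ is $O(1/t)$.
\end{proof}

The last step is a form of the classical local limit theorem, whose proof we
include.

\begin{lemma}\label{l-llt}
For large $s$ and all $y$, we have
$|\sigma(2\pi s)^{1/2}f_s(y)-1|\le C\{1+(y-as)^2\}/s$.
\end{lemma}

\begin{proof}
Put $x=y-as$ and $\varphi(u)=e^{-iau}\varphi_\theta(u)$. By Fourier inversion,
\[
2\pi f_s(y)=\int_J\operatorname{Re}\{e^{-iux}\varphi(u)^s\}\,du .
\]
Fix a small $\delta>0$. In both cases $|\varphi|$ is bounded away from $1$ on
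$J\setminus[-\delta,\delta]$ and has an integrable power on $J$, so this range
contributes $O(e^{-cs})$. For $|u|\le\delta$ we have
$\log|\varphi(u)|=-\sigma^2u^2/2+O(u^4)$ and $\arg\varphi(u)=O(|u|^3)$. Since
$0\le1-\cos v\le v^2/2$, the integrand there equals
\[
|\varphi(u)|^s\cos\{ux-s\arg\varphi(u)\}
=e^{-s\sigma^2u^2/2}+O\big((su^4+x^2u^2+s^2u^6)\,e^{-csu^2}\big).
\]
Integration gives
$2\pi f_s(y)=\sigma^{-1}(2\pi/s)^{1/2}+O\big((1+x^2)s^{-3/2}\big)$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}

Write $\theta=\theta_1$ and $\mu=\mu_1$. This time we apply
Lemma~\ref{l-spitzer} to $D_k=-S_k$, for which
$\E e^{-\theta D_1}=e^{\Psi(\theta)}=1$. The change of measure gives
$\E\min(1,e^{\theta S_k})=\E_\theta e^{-\theta S_k^+}$, so
\[
\lambda=(n-b/\mu)\rho,\qquad\text{where }\rho=\kappa\gamma^2e^{-\theta b}/\mu .
\]
Let $H(x)=\P(\sup_{k\ge0}S_k\ge x)$ and $\tau=\inf\{k\ge1:S_k\ge b\}$. The same
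change of measure gives
\begin{equation}\label{wald}
\P(\tau=k)=\E_\theta[e^{-\theta S_k};\tau=k]\le e^{-\theta b}\,\P_\theta(\tau=k).
\end{equation}
Summing over $k$ shows that $H(b)\le e^{-\theta b}$ for every real $b>0$.

Extend the observations to a doubly infinite i.i.d.\ sequence, with
$S_i-S_{i-1}=X_i$ for all integers $i$. The role of the window sum is played by
the stationary waiting time process of \citet{Li52}:
\[
W_i=\sup_{j\le i}(S_i-S_j),\qquad A_i=\{W_i\ge b\}.
\]
Because $\mu_0<0$, the supremum is attained almost surely. Moreover,
$\P(W_i\ge x)=H(x)$, and $W_0$ is independent of $X_1,X_2,\dots$.

\begin{proof}[Proof of Theorem \ref{t2}]
The right side of \eqref{t2-1} is at least $C\rho$, so the bound is trivial for
bounded $b$. Let $b\ge1$ be large enough that $\rho\le1$.

We first check the hypothesis of Lemma~\ref{l-rec}. None of $A_1,\dots,A_k$
occurs if and only if $R_k<b$ and $W_0<b+L_k$. Conditioning on $X_1,\dots,X_k$
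and using Lemma~\ref{l-tail} below, we get
\begin{equation}\label{g2}
g_k=\E\big[H(b)-H(b+L_k^+);\,R_k<b\big]
=\frac\rho\gamma\Big\{\E[Y_k;\,R_k<b]+O(e^{-cb})\Big\}.
\end{equation}
Let $j=k\wedge\lceil b\rceil$, and let $G$ be the event that $S_{i}-S_{i'}<b$
whenever $j\le i'\le i\le k$. Then $G$ is independent of $Y_j$, and
\[
A_1^c\cap\dots\cap A_k^c\subset\{R_k<b\}\subset G .
\]
If $G$ and $A_i$ both occur for some $j<i\le k$, then $W_j+(S_i-S_j)\ge b$, so
one of $W_j$ and $\sup_{i\ge j}(S_i-S_j)$ is at least $b/2$. Therefore
\[
\P(G)-q_k\le jH(b)+2H(b/2)\le Ce^{-cb}.
\]
By Lemma~\ref{l-spitzer}, both $\E|Y_k-Y_j|$ and $\gamma_j-\gamma$ are
$O(r^j)$, and $r^j\le r^k+e^{-cb}$. It follows that
\[
\E[Y_k;\,R_k<b]=\gamma_j\,\P(G)+O(r^k+e^{-cb})=\gamma q_k+O(r^k+e^{-cb}).
\]
With \eqref{g2}, this gives $|g_k-\rho q_k|\le C\rho\,(e^{-cb}+r^k)$.

Now put $l=\lfloor b/\mu\rfloor$ and $N=n-l$. Then $|N\rho-\lambda|\le\rho$,
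and Lemma~\ref{l-rec} yields
\begin{equation}\label{stat}
|q_N-e^{-\lambda}|\le C\{(\lambda\wedge1)e^{-cb}+\rho\}.
\end{equation}

It remains to compare $1-q_N$ with $\P(R_n\ge b)$. Each of the variables
$\tau_i=\inf\{k\ge1:S_i-S_{i-k}\ge b\}$ has the law of $\tau$, and
\[
\P(R_n\ge b)=\P\Big(\bigcup_{1\le i\le n}\{\tau_i\le i\}\Big),\qquad
1-q_N=\P\Big(\bigcup_{l<i\le n}\{\tau_i<\infty\}\Big).
\]
Hence, by \eqref{wald} and Lemma~\ref{l-tau} below,
\begin{align*}
|\P(R_n\ge b)-(1-q_N)|
&\le\sum_{i=1}^l\P(\tau\le i)+\sum_{i>l}\P(i<\tau<\infty)\\
&=\E\big[|\tau-l-1|;\,\tau<\infty\big]\\
&\le e^{-\theta b}\,\E_\theta|\tau-l-1|\le C\rho\,b^{1/2}.
\end{align*}
Adding this to \eqref{stat} proves \eqref{t2-1}.
\end{proof}

The first of the two remaining lemmas is the Cram\'er--Lundberg approximation
with an exponential remainder. The renewal estimate in its proof is classical
\citep[see][]{St65}, but we derive it here.

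\begin{lemma}\label{l-tail}
For $x>0$, with $x$ an integer in Case 2,
$H(x)=\mu^{-1}\kappa\gamma\,e^{-\theta x}\{1+O(e^{-cx})\}$.
\end{lemma}

\begin{proof}
Split according to the last time $k$ at which $S_k\ge x$. Given $S_k=x+y$ with
$y\ge0$, the walk stays below $x$ afterwards with probability
$\P(L_\infty>y)$. Changing the measure, we get
\begin{equation}\label{last}
e^{\theta x}H(x)=\sum_{k=1}^\infty\E_\theta\big[w(S_k-x);\,S_k\ge x\big],\qquad
w(y)=e^{-\theta y}\,\P(L_\infty>y).
\end{equation}
The term $k=1$ is $O(e^{-cx})$, and $\int_{[0,\infty)}w\,d\Lambda=\kappa\gamma$
by \eqref{kappa}. So it suffices to show that the measure
$\sum_{k\ge2}\P_\theta(S_k\in\cdot)$ has a density
$v(x)=1/\mu+O(e^{-cx})$ for $x>0$.

The function $\phi(z)=\E_\theta e^{zX_1}$ is analytic in a strip around the
imaginary axis. On $iJ$, the function $1-\phi$ vanishes only at $0$, and
$\phi'(0)=\mu>0$. In Case~1, $F_\theta$ has a bounded density. For small $c$
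and $|s|\le c$, Plancherel's theorem then shows that $u\mapsto\phi(s+iu)$ is
square integrable, and the Riemann--Lebesgue lemma shows that it tends to $0$
as $|u|\to\infty$, uniformly in $s$. In both cases we can therefore choose $c$
such that $\phi(-c)<1$ and $0$ is the only zero of $1-\phi$ in $[-c,c]+iJ$.
Fourier inversion, summed over $k\ge2$, gives
\[
v(x)=\frac1{2\pi i}\int_{-c+iJ}e^{-zx}\,\frac{\phi(z)^2}{1-\phi(z)}\,dz .
\]
Move the contour to $c+iJ$. The horizontal sides vanish at infinity in Case~1
and cancel by periodicity in Case~2. The pole at $0$ contributes $1/\mu$, and
the new integral is $O(e^{-cx})$.
\end{proof}

\begin{lemma}\label{l-tau}
For $b\ge1$, we have $\E_\theta|\tau-b/\mu|\le Cb^{1/2}$.
\end{lemma}

\begin{proof}
Since $\P_\theta(\tau>k)\le\P_\theta(S_k<b)\le1\wedge e^{\theta b/2}r^k$, we
have $\E_\theta\tau\le Cb$. Also $0\le S_\tau-b\le X_\tau$. Wald's identities
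for a stopping time of finite mean give
\[
\E_\theta(S_\tau-\mu\tau)^2=\Psi''(\theta)\,\E_\theta\tau,\qquad
\E_\theta(S_\tau-b)^2\le\E_\theta\sum_{i=1}^\tau X_i^2
=\E_\theta X_1^2\;\E_\theta\tau .
\]
Hence $\E_\theta(\mu\tau-b)^2\le Cb$.
\end{proof}

\section{Discussion}

The term $1/N$ in \eqref{t1-1} cannot be improved. Fix $N$ and let
$t\to\infty$, so that $\lambda\to0$. Since $1-q_N=g_0+\dots+g_{N-1}$,
Lemma~\ref{l-g} gives
\[
\frac{\P(M_{n;t}\ge at)}{1-e^{-\lambda}}\longrightarrow
\frac{\gamma_0+\dots+\gamma_{N-1}}{N\gamma}\ge1+\frac{1-\gamma}{N\gamma}.
\]
This is a boundary effect: an exceedance near the end of the data has fewer
later windows to compete with.

The recursion controls only the probability of no exceedance, which is all that
the two theorems concern. Stein's method gives more, namely a total variation
bound for the number of clumps. It remains the natural tool for the compound
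Poisson approximation of the number of exceedances proposed in Section~4 of
\citet{FS16}.

\end{document}
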